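\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{examples}[equation]{Examples}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
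\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\title{An exact criterion for the interchange of\\ bicolimits and cotensors of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.} Pour toute cat\'egorie $\cP$ de pr\'esentation finie, nous d\'eterminons les petites 2-cat\'egories $\cA$ telles que les bicolimites de cat\'egories index\'ees par $\cA$ commutent \`a l'exponentiation par $\cP$. Le crit\`ere fait intervenir une forme lax de la pr\'e 2-filtrance et la cohomologie de $\cP$ en degr\'e au plus 2. Nous r\'esolvons le m\^eme probl\`eme pour les objets comma et pour les biproduits fibr\'es.
\end{quote}

\head{Introduction.}

Let $\cL(F)$ denote the bicolimit of a 2-functor $F:\cA\to\Cat$. For each small category $\cP$ there is a comparison functor
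\[
\Diamond:\cL(F^{\cP})\longrightarrow\cL(F)^{\cP}.
\]
Say that $\cA$ \emph{commutes with} $\cP$ if $\Diamond$ is an equivalence for every $F$. The main theorem of Dubuc and Street \cite{DS} says that this happens when $\cP$ is finite and $\cA$ is 2-filtered, pseudo 2-filtered being enough for connected $\cP$.

We find all the commuting pairs in which $\cA$ is any small 2-category and $\cP$ is any finitely presentable category. Theorem \ref{main} gives four conditions which together are necessary and sufficient; discrete $\cP$ is a separate and easy case. Finite presentability is exactly the range in which the 2-filtered theorem is true. For finite $\cP$ we reduce the conditions to elementary ones. They admit many 2-categories which are not even pre 2-filtered. They also show that a single category with three arrows detects 2-filteredness. The same method characterizes the 2-categories whose bicolimits commute with comma objects, and those whose bicolimits commute with bipullbacks.

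Under filteredness hypotheses, the theorem of \cite{DS} was extended to other finite limits by Dupont \cite{Du} and Canevali \cite{Ca}, to $\sigma$-colimits by Descotte, Dubuc and Szyld \cite{DDS}, and to bicategories by Bustillo Vazquez, Pronk and Szyld \cite{BPS}. The theory of flat pseudofunctors \cite{DDS2} characterizes commutation with all finite weighted bilimits at once. Sattler and W\"arn \cite{SW} characterize the colimits of spaces which commute with pullbacks. For limits and colimits of sets, a classification is expected to be very hard \cite{BJLS}. We borrow the composition of premorphisms from \cite{DS}, linear extensions from Baues and Wirsching \cite{BW}, and the ideas for two test objects from Foltz (see \cite[Lemma 2.2]{BJLS}) and Henry \cite{He}.

\section{Lax Pre 2-Filtered 2-Categories and their fractions}

Throughout, $\cA$ is a small 2-category and $Y_A=\cA(A,-)$. We write $ux$ for $F(u)(x)$. Juxtaposition denotes whiskering and $\circ$ denotes vertical composition. For $\theta:s\To t$ and $\xi:x\to y$ we put $\theta*\xi=\theta y\circ s\xi=t\xi\circ\theta x$.

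We take for $\cL(F)$ the pseudocolimit, which exists for every $\cA$. Its objects are those of the categories $FA$. It carries the universal pseudocone: functors $\lambda_A:FA\to\cL(F)$ and isomorphisms $\lambda_u:\lambda_Bu\To\lambda_A$, for $u:A\to B$, such that
\[
\lambda_1=1,\qquad \lambda_{vu}=\lambda_u\circ\lambda_vu,\qquad
\lambda_u=\lambda_{u'}\circ\lambda_B\gamma\quad(\gamma:u\To u').
\]
A pseudocone is \emph{strict} if its structural isomorphisms are identities. The category $\Pi=\cL(1)$ is a groupoid, the fundamental groupoid of $\cA$, and every $\cL(F)$ lies over it.

\begin{definition}[Cospans]
The category $\cC(A,B)$ has as objects the cospans $(u:A\to C,\ v:B\to C)$. An arrow $(u,v)\to(u',v')$ is a triple $(w,a,b)$ with $w:C\to C'$, $a:u'\To wu$ and $b:wv\To v'$, subject to the identifications
\begin{equation}\label{slide}
(w,\,a,\,b\circ\theta v)=(w',\,\theta u\circ a,\,b)\qquad(\theta:w\To w').
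\end{equation}
Composition is $(w',a',b')(w,a,b)=(w'w,\ w'a\circ a',\ b'\circ w'b)$.
\end{definition}

A \emph{$\cC$-set} is a functor $X$ from some $\cC(A,B)$ to sets. Its colimit is denoted $\pi_0X$, and $X$ is \emph{connected} if $\pi_0X$ is a singleton. The image $r\xi$ of an element $\xi$ under an arrow $r$ is called a \emph{refinement} of $\xi$. Objects $x\in FA$ and $y\in FB$ determine a $\cC$-set $[x,y]$:
\[
[x,y](u,v)=FC(ux,vy),\qquad (w,a,b)\xi=by\circ w\xi\circ ax.
\]
For $F=Y_E$, the elements of $[f,g]$ are the lax cocones $uf\To vg$ on the span $(f,g)$. In particular $I=[1_A,1_A]$ consists of all the 2-cells out of $A$, and it is represented by the cospan $(1_A,1_A)$. Refinements of a bare 2-cell $\eps$ are taken in $I$: they are the 2-cells $b\circ w\eps\circ a$.

\begin{definition}
We call $\cA$ \emph{lax pre 2-filtered} if the following axioms hold.

\smallskip\noindent LF1. For every span $(f,g)$ in $\cA$, the $\cC$-set $[f,g]$ is connected.

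\smallskip\noindent LF2. Every span in a category $\cC(A,B)$ can be completed to a commutative square.
\end{definition}

By LF2, finitely many elements in one component of a $\cC$-set have a common refinement. For elements over the same cospan, write $\xi\approx\xi'$ if $r\xi=r\xi'$ for some $r$. By LF2 again, $\approx$ is an equivalence relation preserved by every arrow.

\begin{notation}[Collages]\label{collage}
Let $H$ be a functor from $\cC(A,B)$ to the category of functors $\cP^{op}\times\cP\to\mathcal{S}et$. Form $F_H(C)$ from the sum of $Y_A(C)\times\cP$ and $Y_B(C)\times\cP$ by adding $H(u,v)(p,q)$ as the set of arrows $(u,p)\to(v,q)$. These compose with 2-cells through the arrows $(1,a,b)$, and $w$ acts on them through $(w,1,1)$. By \eqref{slide}, $F_H$ is a 2-functor. The diagrams $x_p=(1_A,p)$ and $y_p=(1_B,p)$ satisfy $[x_p,y_q]=H(-)(p,q)$. Taking $\cP=1$ shows that every $\cC$-set has the form $[x,y]$.
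\end{notation}

\head{The arrows of the bicolimit}

An element $\xi\in[x,y](u,v)$ determines the arrow $\cl\xi=\lambda_vy\circ\lambda_C\xi\circ(\lambda_ux)^{-1}$ of $\cL(F)$. Given also $\zeta\in[y,z](h,k)$ and $\gamma:sv\To th$, put
\[
\zeta\circ_\gamma\xi=t\zeta\circ\gamma y\circ s\xi\ \in[x,z](su,tk).
\]
For any $\cA$, the pseudocone equations give $\cl{r\xi}=\cl\xi$ and $\cl{\zeta\circ_\gamma\xi}=\cl\zeta\circ\cl\xi$.

\begin{proposition}\label{hom}
If LF1 holds, then $\xi\mapsto\cl\xi$ is a bijection $\pi_0[x,y]\to\cL(F)(x,y)$.
\end{proposition}
\begin{proof}
We make the sets $\pi_0[x,y]$ into a category $\cL'$ by means of $\circ_\gamma$. Refining $\gamma$ by $(w,a,b)$ refines $\zeta\circ_\gamma\xi$ by $(w,au,bk)$. So, by LF1, a suitable $\gamma$ exists and the class of the composite does not depend on it. Next,
\[
\zeta\circ_\gamma\big((w,a,b)\xi\big)=(1,sa,1)\big(\zeta\circ_{\gamma\circ sb}\xi\big),
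\]
and symmetrically for $\zeta$, so composition is well defined on classes. If $\delta:s'tk\To t'm$ is chosen for a third element $\omega$, then
$\omega\circ_\delta(\zeta\circ_\gamma\xi)=(\omega\circ_\delta\zeta)\circ_{s'\gamma}\xi$. This gives associativity. The identities are the classes of $1_x$.

Define $\lambda'_A$ using the cospan $(1_A,1_A)$. Let $\lambda'_ux$ be the class of $1_{ux}\in[ux,x](1,u)$; its inverse is the class of $1_{ux}\in[x,ux](u,1)$. Naturality and the first two pseudocone equations follow by composing over identity 2-cells. The third says that $\gamma x\in[ux,x](1,u')$ is in the class of $1_{ux}$, and indeed it is $(1,1,\gamma)1_{ux}$. We obtain a functor $\cL(F)\to\cL'$ sending $\cl\xi$ to the class of $\xi$. Its composite with $\cl-$ is the identity by the universal property, so the two functors are inverse.
\end{proof}

\head{Some lemmas on refinements}

In the rest of this section $\cA$ is lax pre 2-filtered, except in the statement of \ref{pre}. The axioms are invariant under reversing 2-cells, so each lemma has a dual.

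\begin{lemma}\label{absorb}
Let $u:A\to C$ and $k:C\to D$.

i) Every element of $[u,ku]$ has a refinement $\kappa u$ with $\kappa\in[1_C,k]$.

ii) For every $a:u'\To ku$ there are $\kappa:s\To tk$ and $\rho:su\To tu'$ with $ta\circ\rho=\kappa u$.
\end{lemma}
\begin{proof}
Every refinement of $1_{ku}\in[u,ku](k,1)$ has the form $\kappa u$, and $[u,ku]$ is connected. This proves i). For ii), choose any $\rho\in[u,u']$. Apply i) to its image under the map of $\cC$-sets $[u,u']\to[u,ku]$ induced by $a$, and refine $\rho$ along the same arrow.
\end{proof}

\begin{lemma}\label{scalar}
For every arrow $r$ out of $(u,v)$ there are an arrow $r'$ and a 2-cell $\theta:s\To t$ with $r'r=(s,1,\theta v)$. Hence $\xi\approx\xi'$ in $[x,y](u,v)$ implies $\theta*\xi=\theta*\xi'$ for some $\theta$, and then for all refinements of $\theta$.
\end{lemma}
\begin{proof}
Let $r=(k,a,b)$. By \ref{absorb} ii) and \eqref{slide},
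\[
(t,\rho,1)\,r=(tk,\kappa u,tb)=(s,1,tb\circ\kappa v).
\]
So we may suppose $r=(k,1,b)$. The dual of \ref{absorb} ii) gives $\rho\circ tb=\kappa v$ for new $t,\rho,\kappa$. Then $(t,1,\rho)r=(tk,1,\kappa v)$.
\end{proof}

\begin{lemma}\label{filtered}
The category $\cD_A$ of elements of $I=[1_A,1_A]$ is filtered.
\end{lemma}
\begin{proof}
It is the coslice of $\cC(A,A)$ under $(1_A,1_A)$, so by LF2 only parallel pairs need attention. Fix $\eps:u\To v$ and any $\xi\in[x,y](u,v)$. We first show that for every $\delta:sv\To tu$,
\begin{equation}\label{exchange}
(t\eps\circ\delta)y\circ s\xi\ \approx\ t\xi\circ(\delta\circ s\eps)x .
\end{equation}
Refining $\delta\in[v,u]$ refines both sides along one arrow. By \ref{absorb} i) we may therefore suppose $\delta\circ s\eps=\theta u$ with $\theta:s\To t$. The two sides are then $\mu_iy\circ s\xi$, where $\mu_1=t\eps\circ\delta$ and $\mu_2=\theta v$. Moreover
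\[
\mu_1\circ s\eps=t\eps\circ\theta u=\mu_2\circ s\eps .
\]
By \ref{absorb} ii) there are $\kappa:s'\To t's$ and $\rho$ with $t's\eps\circ\rho=\kappa v$. Thus $t'\mu_i\circ\kappa v$ does not depend on $i$. The arrow $(t',\kappa u,1)$ sends $\mu_iy\circ s\xi$ to $(t'\mu_i\circ\kappa v)y\circ s'\xi$, which proves \eqref{exchange}.

Now let $r_i=(w_i,a_i,b_i):(u,v)\to(u',v')$ satisfy $r_1\eps=r_2\eps=\eps'$. Choose $\delta:sv'\To tu$. Apply \eqref{exchange} to $\delta\circ sb_i:sw_iv\To tu$ and precompose with $sa_ix$. We get
\[
(t\eps\circ\delta)y\circ s(r_i\xi)\ \approx\ t\xi\circ(\delta\circ s\eps')x .
\]
The left side is $(s,1,t\eps\circ\delta)r_i\xi$ and the right side does not depend on $i$. Hence $r_1\xi\approx r_2\xi$. By \ref{collage} we may take $[x,y]$ to be represented by $(u,v)$, with $\xi$ its universal element. Then some arrow coequalizes $r_1$ and $r_2$.
\end{proof}

\head{Fractions}

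Fix $A$. For a functor $X$ from $\cC(A,A)$ to sets, put
\[
X^\natural=\pi_0(X\times I)=\operatorname{colim}_{\cD_A}X,\qquad Z_A=I^\natural .
\]
Write $\xi/\eps$ for the class of $(\xi,\eps)$. Thus $Z_A$ consists of the ratios $\eps/\beta$ of parallel 2-cells out of $A$, taken up to simultaneous refinement. By \ref{filtered}, the functor $(-)^\natural$ preserves finite limits, and $\xi/\eps=\xi'/\eps$ if and only if $\xi\approx\xi'$.

Let $F^\natural$ be the full subcategory of $\cL(F\times Y_A)$ on the objects $(x,1_A)$ with $x\in FA$. By \ref{hom}, its hom-sets are the $[x,y]^\natural$, and $(\zeta/\eta)\circ(\xi/\eps)=(\zeta\circ_\gamma\xi)/(\eta\circ_\gamma\eps)$.

For an abelian group $Z$, a \emph{$Z$-category} is a category $\cK$ with an action of $Z$ on each hom-set such that $(\tau\cdot z)\circ\sigma=(\tau\circ\sigma)\cdot z=\tau\circ(\sigma\cdot z)$. The category $\cK/Z$ has the same objects, and the orbits as arrows.

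\begin{proposition}\label{fractions}
The rule $(\xi/\eps)\cdot(\eps/\beta)=\xi/\beta$ makes $Z_A$ an abelian group acting naturally on every $X^\natural$. The category $F^\natural$ is a $Z_A$-category. The map $\xi/\eps\mapsto\cl\xi$ identifies $F^\natural/Z_A$ with the subcategory of $\cL(F)$ formed by the objects of $FA$ and the arrows lying over the identity of $A$ in $\Pi$.
\end{proposition}
\begin{proof}
Since $I$ is connected, the two fractions to be multiplied can be brought to the displayed form. Since $(X\times I)^\natural=X^\natural\times I^\natural$, the component of the triple $(\xi,\beta,\eps)$ is determined by $\xi/\eps$ and $\beta/\eps$. So the rule is well defined. Any three factors can be written $\xi/\eps$, $\eps/\beta$, $\beta/\delta$, which gives associativity. The unit is $\eps/\eps$, and the inverse of $\eps/\beta$ is $\beta/\eps$.

The pair $(\eta\circ_\gamma\eps,\ \eta\circ_\gamma\beta)$ is a refinement of $(\eps,\beta)$, and similarly for composition on the other side. This gives the two equations of a $Z_A$-category. Applied to the endomorphisms of $1_A$ in $Y_A^\natural$, they give $z'\cdot z=z'\circ z=z\cdot z'$.

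By \ref{hom}, $\cl\xi$ lies over the identity exactly when its cospan is in the component of $(1_A,1_A)$. By LF2 this means that $\xi$ admits a denominator after refinement. Finally, two fractions with the same image can be given the same numerator, and then they lie in one orbit.
\end{proof}

In our notation, the axioms for a \emph{pre 2-filtered} 2-category \cite{DS} read as follows.

\smallskip\noindent F1. Every $[f,g]$ contains an invertible 2-cell.

\smallskip\noindent F2. For $\gamma_i\in[f,g](u_i,v_i)$, $i=1,2$, there are invertible $\alpha:w_1v_1\To w_2v_2$ and $\beta:w_1u_1\To w_2u_2$ with $\alpha g\circ w_1\gamma_1=w_2\gamma_2\circ\beta f$.

\smallskip\noindent We also need one of Kennison's axioms \cite{K}.

\smallskip\noindent BF2. For parallel 2-cells $\eps,\beta$ there is $w$ with $w\eps=w\beta$.

\begin{proposition}\label{pre}
A 2-category is pre 2-filtered if and only if it is lax pre 2-filtered and every 2-cell has an identity among its refinements. In that case every 2-cell is inverted by some whiskering, $\xi\approx\xi'$ implies $w\xi=w\xi'$ for some $w$, and BF2 holds if and only if all the $Z_A$ are trivial.
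\end{proposition}
\begin{proof}
Assume F1 and F2. They give LF1 directly. Applying F2 to $\eps\in[u,v](1,1)$ and to an invertible element of $[u,v]$ shows that some $w\eps$ is invertible. So $\eps$ has an identity refinement. For the same reason, every arrow of $\cC(A,B)$ can be prolonged to one of the form $(w,1,1)$. For two such arrows out of $(u,v)$, choose $\gamma:sw_1\To tw_2$. Then $(s,1,\gamma v)(w_1,1,1)=(t,\gamma u,1)(w_2,1,1)$, which gives LF2.

Conversely, take a 2-cell $a$ and apply \ref{absorb} ii) with $k=1$. Refining $\kappa$ and $\rho$ together, we make $\kappa$ an identity, so that $\rho$ is a section of $ta$. After a further whiskering $\rho$ too has a section, and then both 2-cells are invertible. So LF1 gives F1. For F2, take a common refinement $(w_1,a_1,b_1)\gamma_1=(w_2,a_2,b_2)\gamma_2$. Whisker until the $a_i,b_i$ are invertible, and put $\alpha=b_2^{-1}\circ b_1$ and $\beta=a_2\circ a_1^{-1}$.

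The assertion about $\approx$ follows from \ref{scalar} by refining $\theta$ to an identity. The last assertion follows because $\eps/\beta=1$ means $\eps\approx\beta$.
\end{proof}

\section{The interchange theorem}

We call $\cP$ \emph{strongly connected} if all its hom-sets are nonempty. We write $[n]$ for the ordered set $0<\dots<n$.

\begin{definition}\label{acyclic}
Let $Z$ be an abelian group, written additively. A \emph{system} on $\cP$ is a family of subgroups $K_\ph\subset Z$, indexed by the arrows of $\cP$, with $K_\ph\subset K_{\psi\ph\chi}$. Let $C^n$ be the product of the groups $Z/K_{\ph_n\cdots\ph_1}$ over all strings of $n$ composable arrows, with $C^0=\prod_pZ/K_{1_p}$. The diagonal and the alternating sums of faces give a complex
\[
Z\longrightarrow C^0\longrightarrow C^1\longrightarrow C^2\longrightarrow C^3 .
\]
Thus $(da)_\ph=a_q-a_p$ for $\ph:p\to q$, and $(db)_{\psi,\ph}=b_\psi-b_{\psi\ph}+b_\ph$. We call $\cP$ \emph{$Z$-acyclic} if, for every system, this complex is exact at $C^0$, $C^1$ and $C^2$.
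\end{definition}

This is the augmented Baues--Wirsching complex of the natural system $\ph\mapsto Z/K_\ph$.

\begin{lemma}\label{orbits}
For nonempty $\cP$, consider the functors $\cK^\cP/Z\to(\cK/Z)^\cP$, where $\cK$ ranges over all $Z$-categories.

i) They are all fully faithful if and only if every system is exact at $C^0$ and $C^1$.

ii) They are all essentially surjective if and only if every system is exact at $C^2$. They are then surjective on objects.

iii) If every system is exact at $C^0$, then $Z=0$ or $\cP$ is strongly connected.
\end{lemma}
\begin{proof}
For a system $K$ and a 2-cocycle $c$, let $\cK_c$ have the objects of $\cP$, the arrows $(\ph,m)$ with $m\in Z/K_\ph$, and the composition
\[
(\psi,n)\circ(\ph,m)=(\psi\ph,\ n+m+c_{\psi,\ph}).
\]
It is a $Z$-category, with identities $(1_p,-c_{1_p,1_p})$, and $\cK_c/Z=\cP$.

i) Let $x,y:\cP\to\cK$, and let $\nu_p:x_p\to y_p$ be natural modulo $Z$. The stabilizers $K_\ph$ of the arrows $y_\ph\circ\nu_p$ form a system. The equations $y_\ph\circ\nu_p=(\nu_q\circ x_\ph)\cdot b_\ph$ define a 1-cocycle $b$. The family $\nu_p\cdot a_p$ is natural exactly when $da=b$. Hence exactness at $C^1$ gives fullness, and exactness at $C^0$ gives faithfulness. Conversely, every $K$ and $b$ occur: take $\cK_0$, with $x_\ph=(\ph,0)$, $y_\ph=(\ph,b_\ph)$ and $\nu_p=1$.

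ii) An arrow which is invertible modulo $Z$ is invertible. So a functor $\cP\to\cK/Z$ which lifts up to isomorphism lifts strictly. Choose representatives $\sigma_\ph$ of the values of a functor $\cP\to\cK/Z$. Their stabilizers form a system, and $\sigma_\psi\circ\sigma_\ph=\sigma_{\psi\ph}\cdot c_{\psi,\ph}$ defines a 2-cocycle. The representatives can be corrected to preserve composition exactly when $c$ is a coboundary. Each $\sigma_{1_p}$ is then an invertible idempotent, hence an identity. Every $K$ and $c$ occur, for the identity functor $\cP\to\cK_c/Z$.

iii) Suppose the set $U$ of objects receiving an arrow from some fixed $q$ is not everything. Put $K_\ph=Z$ if $\ph$ enters $U$ from outside, and $K_\ph=0$ otherwise. The 0-cochain equal to $z$ on $U$ and to $0$ elsewhere is a cocycle. It comes from $Z$ only if $z=0$.
\end{proof}

The functor $\Diamond$ is 2-natural in $\cP$. Thus commutation passes to retracts of $\cP$, and we may replace $\cP$ by a skeleton.

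\begin{theorem}\label{main}
Let $\cA$ be a small 2-category, and let $\cP$ be a finitely presentable skeletal category which is not discrete. Then $\cA$ commutes with $\cP$ if and only if the following conditions hold.

\smallskip\noindent{\rm P1.} $\cA$ is lax pre 2-filtered.

\smallskip\noindent{\rm P2.} The diagonal $\Pi\to\Pi^\cP$ is an equivalence.

\smallskip\noindent{\rm P3.} $\cP$ is $Z_A$-acyclic for every object $A$.

\smallskip\noindent{\rm P4.} For every 2-cell $\eps$ out of an object $A$, there is a functor $\Theta:\cP\to\cA(A,C)$, for some $C$, which sends every nonidentity arrow to a refinement of $\eps$.

\smallskip\noindent The conditions remain necessary without finite presentability.
\end{theorem}

\begin{proof}
Parts (a) and (b) prove sufficiency, and parts (c) to (f) prove necessity.

\medskip\noindent(a) \emph{$\Diamond$ is essentially surjective.}
Let $\Phi:\cP\to\cL(F)$, with $\Phi p\in FA_p$. By P2 there are arrows $A_p\to A$ of $\Pi$, natural in $p$. By \ref{hom} each is given by a cospan. Replace $A$ successively by the vertices of these finitely many cospans. Then each arrow is induced by a 1-cell $u_p:A_p\to A$. After conjugating $\Phi$ by the $\lambda_{u_p}$, we may suppose that $\Phi p=x_p\in FA$ and that every $\Phi\ph$ lies over the identity of $A$. By \ref{fractions}, P3 and \ref{orbits} ii), $\Phi$ lifts to a functor $\widetilde\Phi:\cP\to F^\natural$.

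Fix a finite presentation of $\cP$ whose generators are not identities. Write $\widetilde\Phi\ph=\xi_\ph/\eps$ for the generators $\ph$, with a common denominator $\eps$. Apply P4 to $\eps$, obtaining $\Theta:\cP\to\cA(A,C)$. Refining each fraction separately, we get
\[
\widetilde\Phi\ph=\xi_\ph/\Theta_\ph,\qquad \xi_\ph:\Theta_px_p\to\Theta_qx_q\ \text{ in }FC .
\]
For a path $\omega$ of generators, let $\xi_\omega$ be the composite in $FC$. Then $\widetilde\Phi\omega=\xi_\omega/\Theta_\omega$. So each defining relation $\omega=\omega'$ gives $\xi_\omega\approx\xi_{\omega'}$. By \ref{scalar}, and taking a common refinement, there is one 2-cell $\theta$ out of $C$ such that $\theta*\xi_\omega=\theta*\xi_{\omega'}$ for all the defining relations.

Apply P4 to $\theta$, obtaining $\Theta':\cP\to\cA(C,C')$. Put
\[
y_p=\Theta'_p\Theta_px_p,\qquad y_\ph=\Theta'_\ph*\xi_\ph .
\]
By the interchange law, $y_\omega=\Theta'_\omega*\xi_\omega$. In a nontrivial relation one of the two paths is nonempty, so $\Theta'_\omega=\Theta'_{\omega'}$ is a refinement of $\theta$. Hence $y_\omega=y_{\omega'}$, and $y$ is a functor $\cP\to FC'$. As an element of $[x_p,x_q]$, the arrow $y_\ph$ refines $\xi_\ph$, so $\cl{y_\ph}=\Phi\ph$. This says that the arrows $\lambda_{\Theta'_p\Theta_p}x_p$ form an isomorphism $\Diamond y\cong\Phi$.

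\medskip\noindent(b) \emph{$\Diamond$ is full and faithful.}
Let $x:\cP\to FA$ and $y:\cP\to FB$. By P2, both $\cL(F^\cP)(x,y)$ and $\cL(F)^\cP(\Diamond x,\Diamond y)$ lie over $\Pi(A,B)$. Consider the fibres over the class of a cospan $(u,v)$. Replacing $x,y$ by the isomorphic objects $ux,vy$, we reduce to $A=B$ and to the fibres over the identity.

Regard $x$ and $y$ as diagrams in $F^\natural$ through $\xi\mapsto\xi/1$. Since $\cP$ is finitely generated, $[x,y]$ is a finite limit of the $[x_p,y_q]$. So $[x,y]^\natural$ is the set of natural transformations $x\To y$ in $F^\natural$. By \ref{fractions}, applied to $F^\cP$ and to $F$, our map of fibres is the map on hom-sets of
\[
(F^\natural)^\cP/Z_A\longrightarrow(F^\natural/Z_A)^\cP .
\]
It is bijective by P3 and \ref{orbits} i).

\medskip
From now on $\cA$ commutes with $\cP$. A component of $\cP$ containing a nonidentity arrow is a retract of $\cP$. If this component is not strongly connected, it has an arrow $p\to q$ with no arrow back, and so it has $[1]$ as a retract. In (c) and (d) we may therefore suppose that $\cP=[1]$, or that $\cP$ is strongly connected and not equivalent to $1$. In both cases:
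\begin{equation}\label{star}
\text{the identity functor of $\cP$ is not a retract of a constant functor.}
\end{equation}
Indeed, a retraction with components $a_p:p\to m$ and $b_p:m\to p$ would make $b_qa_p$ the unique arrow $p\to q$, for all $p$ and $q$.

\medskip\noindent(c) \emph{LF1 holds.}
Take $f:E\to A$ and $g:E\to B$, and put $S=\pi_0[f,g]$. Define a category $TC$ over $[2]$ as follows. Its levels $0,1,2$ are $\cA(A,C)$, $\cA(E,C)$, $\cA(B,C)$. For objects $s,m,t$ of these respective levels, the arrows $s\to m$, $m\to t$, $s\to t$ are the 2-cells $sf\To m$, $m\To tg$, $sf\To tg$. This is 2-functorial in $C$.

Let $x=1_A$, $y=1_E$, $z=1_B$, at levels $0,1,2$. Identity 2-cells give arrows $\alpha:x\to fy$ in $TA$ and $\beta:gy\to z$ in $TB$. We have $[x,z]=[f,g]$, and each of its elements $\gamma$ equals $\beta\circ_\gamma\alpha$. Thus all the arrows $\cl\gamma$ equal $\tau=\cl\beta\circ\cl\alpha$. Note that $\tau$ exists even if $S$ is empty.

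\smallskip\emph{Case $\cP=[1]$.} Let $\cX$ be the poset $[2]^{[1]}$ with the element $0\to2$ replaced by $S$ incomparable copies. Send an arrow of $TC$ to its pair of levels, labelled by its class in $S$ when that pair is $0\to2$. This is a strict cone $T^{[1]}\to\cX$, so it induces a functor $\cL(T^{[1]})\to\cX$. Since $\tau$ is in the essential image of $\Diamond$, the set $S$ is nonempty. Any two elements of $[f,g]$ become isomorphic to $\tau$ under $\Diamond$. They are therefore isomorphic in $\cL(T^{[1]})$, and so have the same label.

\smallskip\emph{Case $\cP$ strongly connected.} Modify $TC\times\cP$ by giving each object of level 1 an additional index $n\in\mathbb N$. Between objects of level 1 with indices $n,n'$, allow an arrow only if $n<n'$, or if $n=n'$ and its $\cP$-component is an identity. Leave the other hom-sets unchanged. (This adapts the construction $I^{(\omega)}$ of \cite{He}.) Call the result $FC$. The same modification of $[2]\times\cP$ gives a category $\cQ$, and there is a strict cone $F\to\cQ$.

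Let $\bar x=(x,-):\cP\to FA$ and $\bar z=(z,-):\cP\to FB$. For $\ph:p\to m$ and $\psi:m\to q$, let $\tau(\ph,\psi,n)$ be the composite
\[
(x,p)\xrightarrow{\cl{(\alpha,\ph)}}(y,m,n)\xrightarrow{\cl{(\beta,\psi)}}(z,q)
\]
in $\cL(F)$. For $n'>n$, the arrow $(1_y,\psi):(y,m,n)\to(y,q,n')$ shows that $\tau(\ph,\psi,n)=\tau(\psi\ph,1,n')$. So this composite depends only on $\psi\ph$. Consequently the arrows $\tau(1_p,1_p,0)$ form a natural transformation $\bar\tau:\Diamond\bar x\to\Diamond\bar z$. Every $\gamma\in[f,g]$ gives an element $\bar\gamma=(\gamma,1)$ of $[\bar x,\bar z]$, and $\Diamond\cl{\bar\gamma}=\bar\tau$.

By strong connectedness, each functor $\cP\to\cQ$ lies in a single level. If that level is 1, then its index is constant, and so the functor is constant. Call an arrow of $\cQ^\cP$ from level 0 to level 2 \emph{primitive} if it does not factor through level 1. By \eqref{star}, the image of $\bar\tau$ in $\cQ^\cP$ is primitive.

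Let $\cX$ be $\cQ^\cP$ with each primitive arrow replaced by $S$ labelled copies. A primitive composite has exactly one primitive factor, and we give it the label of that factor. Thus $\cX$ is a category. Fix $p_0\in\cP$. Label an arrow of $(FC)^\cP$ with primitive image by the class in $S$ of its $T$-component at $p_0$. Whiskering, and composition with arrows within level 0 or level 2, only refine this component. We therefore have a strict cone $F^\cP\to\cX$ over $\cQ^\cP$, and a functor $\cL(F^\cP)\to\cX$.

Since $\Diamond$ is full, $\bar\tau$ has a preimage, whose label shows that $S$ is nonempty. Since $\Diamond$ is faithful, all the $\cl{\bar\gamma}$ are equal, and so $S$ is a singleton. We may now use \ref{hom}.

\medskip\noindent(d) \emph{LF2 holds.}
This step adapts Foltz's argument. Suppose that a span $r_1,r_2$ out of $c_0\in\cC(A,B)$ cannot be completed. Let $N(p,q)$ be the set of composable pairs $p\to m\to q$, and let $N'\rightrightarrows N$ be the kernel pair of the composition map $N\to\cP(-,-)$. For $r:c_0\to c$, put $N_r=N$ if $r$ factors through $r_1$ or $r_2$, and $N_r=N'$ otherwise. No $r$ factors through both. So $H(c)=\coprod_{r:c_0\to c}N_r$ is a functor, where a transition $N'\to N$ is the $i$-th projection when the new index factors through $r_i$, and the other transitions are identities.

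The colimit of $H$ is the pushout of $N\leftarrow N'\to N$, which is $\cP(-,-)$. Hence, for the collage $F_H$, the identity arrows of $\cP$ define a transformation $\Diamond x\to\Diamond y$. By fullness and \ref{hom}, it is represented by a natural family in the sets $H(c)(p,p)$ for some $c$. Since $\cP$ is connected, this family lies in one summand $N_r$. Projecting to $N$ if necessary, we get a natural family of factorizations $p\to m\to p$ of the identities, with $m$ constant. This contradicts \eqref{star}. Thus P1 holds, and we return to the original $\cP$.

\medskip\noindent(e) \emph{P2 and P4 hold.}
Condition P2 is the case $F=1$. For P4, let $J\subset I$ be the $\cC$-set of refinements of $\eps$. Let $FC\subset Y_A(C)\times\cP$ have all the objects, and those arrows $(\delta,\ph)$ for which $\delta\in J$ or $\ph$ is an identity. This is a sub-2-functor.

Both $I$ and $J$ are connected. By \ref{hom}, the full subcategory of $\cL(F)$ on the objects $(1_A,p)$ therefore projects isomorphically onto $\cP$. Lift the inverse of this isomorphism through $\Diamond$. We get $(\Theta,\sigma):\cP\to FC$ with $\sigma\cong1_\cP$. Since $\cP$ is skeletal, $\sigma$ is an automorphism, and it sends nonidentity arrows to nonidentity arrows. So $\Theta$ sends them into $J$.

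\medskip\noindent(f) \emph{P3 holds.}
Let $Z=Z_A$ and let $\cK$ be a $Z$-category. Let $FC$ be the quotient of $Y_A(C)\times\cK$ by the relation
\[
(\eps,\sigma)\sim\big(\beta,\ \sigma\cdot(\eps/\beta)\big)\qquad(\eps,\beta\text{ parallel}).
\]
Ratios are unchanged by simultaneous refinement. So this is a congruence, $F$ is a 2-functor, and there is a strict cone $F\to\cK/Z$. Each arrow of $FC$ has exactly one representative with a prescribed first component.

For $x,y:\cP\to\cK$, let $\bar x=(1_A,x)$ and $\bar y=(1_A,y)$. The elements of $[\bar x,\bar y]$ are represented by the pairs $(\eps,\nu)$ with $\nu:x\To y$ natural. Such a pair refines $(1,\nu)$. It follows that $\pi_0[\bar x,\bar y]=\cK^\cP(x,y)/Z$. The same calculation for single objects identifies $\cK/Z$ with the full subcategory of $\cL(F)$ on the objects $(1_A,k)$. Since $\Diamond$ is fully faithful, so is $\cK^\cP/Z\to(\cK/Z)^\cP$, and this holds for every $\cK$.

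If $Z$ is trivial there is nothing more to prove. Otherwise $\cP$ is strongly connected, by \ref{orbits} i) and iii). Given a functor $\cP\to\cK/Z\subset\cL(F)$, lift it through $\Diamond$ to $y:\cP\to FC$. Write $y_p=(u_p,k_p)$, and let $(\eps_\ph,\sigma_\ph)$ represent $y_\ph$. By strong connectedness there are 2-cells $j_p:u_p\To u_{p_0}$. For $\ph:p\to q$ put
\[
\sigma'_\ph=\sigma_\ph\cdot\big((j_q\circ\eps_\ph)/j_p\big).
\]
This does not depend on the representative. It defines a functor $\cP\to\cK$, because for $\psi:q\to m$ we have
\[
(j_m\circ\eps_\psi\circ\eps_\ph)/j_p=\big((j_m\circ\eps_\psi)/j_q\big)\cdot\big((j_q\circ\eps_\ph)/j_p\big).
\]
Its image in $\cK/Z$ is isomorphic to the given functor. Now \ref{orbits} gives P3.
\end{proof}

\begin{remark}[The hypotheses on $\cP$]
Finite discrete categories are dealt with by the usual argument for sifted colimits. Every $\cA$ commutes with $1$, and $\cA$ commutes with the empty category exactly when $\Pi\simeq1$. For two or more objects, the condition is that $\cL(Y_A\times Y_B)\simeq1$ for all $A,B$. Indeed, retracts and iteration reduce the question to two objects. Applying $\Diamond$ to a sum $F+G$ turns it into preservation of binary products. Finally, $\cL(F\times G)$ and $\cL(F)\times\cL(G)$ preserve weighted bicolimits in each variable, so representables suffice, and $\cL(Y_A)\simeq1$.

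If a skeletal category $\cP$ commutes with all directed posets, it is finitely presentable. To see this, write $\cP$ as the colimit of a directed system $F$ of finitely presentable categories. Then $\cL(F)\simeq\cP$ by \ref{hom}. Lifting the identity shows that an automorphism of $\cP$ factors through some $FA$, so $\cP$ is a retract of $FA$.
\end{remark}

\head{The conditions made explicit}

For connected $\cP$, condition P2 says that every homomorphism from $\pi_1\cP$ to a vertex group of $\Pi$ is trivial. For disconnected $\cP$, it says that $\Pi$ is empty or equivalent to $1$. If $\cP$ is not strongly connected, P3 says that all the $Z_A$ are trivial. The next two propositions settle P3 and P4 for every finite $\cP$.

\begin{proposition}\label{primes}
A nonempty finite category $\cP$ is $Z$-acyclic if and only if it is $\ZZ/\ell$-acyclic for every prime $\ell$ such that $\ZZ/\ell$ is a subquotient of $Z$.
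\end{proposition}
\begin{proof}
The class of groups $Z$ for which $\cP$ is acyclic is closed under quotients. It is closed under directed unions, since $\cP$ is finite. A system in $Z$ induces systems in a subgroup $Z'$ and in $Z/Z'$, and the three complexes form a short exact sequence. So the class is also closed under extensions.

For sufficiency it remains to treat $Z=\ZZ$, with the hypothesis for all primes. Given a system, choose $n>0$ lying in every nonzero $K_\ph$, and take $Z'=n\ZZ$. The complex for $Z/Z'$ is exact. The complex $C'$ for $Z'$ consists of finitely generated free groups, and $C'/\ell$ is the complex of a system in $\ZZ/\ell$. For $0\le i\le2$ and every $\ell$, the group $H^i(C')/\ell$ embeds in $H^i(C'/\ell)=0$. Hence $H^i(C')=0$.

Conversely, if $\ZZ/\ell$ is a subquotient of $Z$, then $Z$ has a nonzero map to the injective group $\ZZ/\ell^\infty$. So $\ZZ/\ell$ or $\ZZ/\ell^\infty$ is a quotient of $Z$, and only the second case needs an argument. Given a system in $\ZZ/\ell$, take the system in $\ZZ/\ell^\infty$ which is zero or everything at the same arrows, with complex $C$. If $C^0=0$, then all the $C^n$ vanish. Otherwise the augmentation of $C$ is injective. The given complex is the kernel of the surjection $\ell:C\to C$, and the long exact sequence finishes the proof.
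\end{proof}

For each prime this is a finite problem in linear algebra. If $\cP$ is a finite group $G$, all systems are constant. By universal coefficients, $G$ is then $\ZZ/\ell$-acyclic exactly when $\ell$ divides neither the order of $G^{ab}$ nor that of the Schur multiplier $H_2(G,\ZZ)$.

\begin{proposition}\label{forms}
Let $\cA$ be lax pre 2-filtered, and let $\cP$ be skeletal and finitely presentable.

i) If every endomorphism in $\cP$ is an identity, then P4 always holds.

ii) If some nonidentity arrow of $\cP$ has a left inverse, then P4 holds if and only if $\cA$ is pre 2-filtered.

iii) If there is no such arrow, but $\cP$ has a nonidentity idempotent, then P4 holds if and only if every 2-cell of $\cA$ has an idempotent refinement.

\noindent These cases exhaust the finite skeletal categories.
\end{proposition}
\begin{proof}
i) There is a functor $\cP\to[n]$ which is injective on objects. So it suffices to find $n$ composable refinements of $\eps:u\To v$. Given such a chain ending at a 1-cell $m$, choose $\gamma:sm\To tu$, whisker the chain by $s$, and append $t\eps\circ\gamma$.

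ii) If $\psi\ph=1$ with $\ph$ not an identity, then $\Theta_\psi\circ\Theta_\ph$ is an identity which refines $\eps$. Conversely, an identity refinement gives a constant $\Theta$. Apply \ref{pre}.

iii) The functor $\Theta$ sends a nonidentity idempotent to an idempotent refinement. Conversely, the nonidentity arrows are closed under composition, so they can all be sent to one idempotent.

Finally, in a finite category every endomorphism has an idempotent power.
\end{proof}

\begin{examples}
Here $\cP$ is skeletal and finitely presentable.

1) Let $\cA$ have one object, with hom-category the ordered monoid $(\mathbb N,+,\le)$. The category of cospans is the directed preorder in which $(u,v)\le(u',v')$ means $v\le v'$ and $v-u\le v'-u'$. Each $[f,g]$ is a nonempty upward closed subset of it. So $\cA$ is lax pre 2-filtered, and $\Pi$ and $Z_A$ are trivial. No refinement of $0\To1$ is an endomorphism. Hence $\cA$ commutes with $\cP$ exactly when $\cP$ has no nonidentity endomorphism. It is not pre 2-filtered. The same class of shapes occurs for ind-completions in \cite{He}.

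2) Let $\cA$ have one object, one 1-cell, and a commutative monoid $M$ of 2-cells. The category of cospans is $M$. So $\cA$ is lax pre 2-filtered, $\Pi=1$, and $Z_A$ is the group completion of $M$. For $M=\{1,e\}$ with $e^2=e$, it commutes with $\cP$ exactly when no nonidentity arrow of $\cP$ has a left inverse. When $M$ is a group, $\cA$ is pre 2-filtered and commutes exactly with the $M$-acyclic categories. For instance, it commutes with the alternating group $A_5$ if and only if every element of $M$ has finite odd order.

3) A group $G$, seen as a 2-category with only identity 2-cells, is pre 2-filtered and satisfies BF2. It commutes with a connected $\cP$ exactly when every homomorphism $\pi_1\cP\to G$ is trivial.

\smallskip
These examples correct two incidental remarks on pre 2-filtered 2-categories made in the proof in \cite{DS}. In 2), with $M$ a nontrivial group, $\Diamond$ need not be faithful for $\cP=[1]$. In 3), with $G=\ZZ$ and $F=1$, it is not essentially surjective for the four-element poset whose nerve is a circle.
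\end{examples}

\head{Comma objects and bipullbacks}

For 2-natural transformations $j_1:F_1\to F$ and $j_2:F_2\to F$, the comma object and the bipullback (the iso-comma object) are formed pointwise. Preservation by $\cL$ is meant up to equivalence.

\begin{theorem}\label{comma}
Let $\cA$ be a small 2-category.

i) $\cL$ preserves comma objects if and only if $\cA$ is lax pre 2-filtered and all the $Z_A$ are trivial.

ii) $\cL$ preserves bipullbacks if and only if $\cA$ is pre 2-filtered and satisfies BF2.
\end{theorem}
\begin{proof}
i) Since $F^{[1]}$ is a comma object, necessity follows from \ref{main}. Conversely, an object $(x,y,\cl\xi)$ of the comma category of the colimits, with $\xi:uj_1x\to vj_2y$, is isomorphic to the image of $(ux,vy,\xi)$. The two components of an arrow between such images lie over the same arrow of $\Pi$. As in part (b) above, we reduce to objects $(x,y,\xi)$, $(x',y',\xi')$ at one $A$, and to arrows over the identity. By \ref{fractions} these arrows are computed by $(-)^\natural$. This functor preserves the pullback of $[x,x']\to[j_1x,j_2y']\leftarrow[y,y']$, which gives full faithfulness.

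ii) For sufficiency, by i) and \ref{pre} we need only show that if $\lambda_A\xi$ is invertible, then some $w\xi$ is invertible. By \ref{fractions} and \ref{pre}, the inverse has the form $\zeta/1_w$. Both $\zeta\circ w\xi$ and $w\xi\circ\zeta$ are then $\approx$ to identities, and they become identities after whiskering.

For necessity, recall that a strict pullback along an isofibration is a bipullback. So the hom-sets in the colimit of such a pullback are the pullbacks of the hom-sets in the colimits. Apply this to $T\to[2]\leftarrow\{0<2\}$, with $T$ as in (c). If $W\subset T$ is the full part on levels 0 and 2, we get $\cL(W)(x,z)=\cL(T)(x,z)$. Now $W$ has a strict cone to the category with two objects and $S$ parallel arrows. The arrow $\tau$ and the equations $\cl\gamma=\tau$ show that $S$ is a singleton. This is LF1.

Next apply the same observation to collages with $\cP=1$. By \ref{hom}, $\pi_0$ preserves pullbacks of $\cC$-sets. Pullbacks of representables give LF2, and the pullback of $I\to1\leftarrow I$ shows that $Z_A$ is trivial.

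Finally, form the 2-functor $F$ of (e) with $\cP$ the free isomorphism $0\cong1$. The objects $(1_A,0)$ and $(1_A,1)$ are isomorphic in $\cL(F)$. So the bipullback of the two inclusions $Y_A\to F$ is nonempty. This gives an invertible refinement of $\eps$, and hence an identity refinement. Apply \ref{pre}.
\end{proof}

Finite weighted bilimits are generated by bipullbacks, comma objects and the terminal object. Adding the condition $\Pi\simeq1$ to ii) therefore recovers the theorem of \cite{Ca}.

\head{Comparison with 2-filtered 2-categories}

We use Kennison's form of the definition (see \cite{K,DS}). A nonempty 2-category is 2-filtered if any two objects map to a common object (BF0), any two parallel 1-cells become isomorphic after whiskering (BF1), and BF2 holds.

\begin{corollary}
Let $\cA$ be nonempty, and regard the group $\ZZ/2$ as a category.

i) $\cA$ is 2-filtered if and only if it commutes with the sum $1+\ZZ/2$. It then commutes with every finitely presentable category.

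ii) The components of $\cA$ are 2-filtered if and only if $\cA$ commutes with $\ZZ/2\times(\bullet\rightrightarrows\bullet)$. It then commutes with every connected finitely presentable category.
\end{corollary}
\begin{proof}
A 2-filtered 2-category satisfies F1 and F2 \cite{DS}. For a pre 2-filtered 2-category, BF0 says that $\Pi$ is connected, by \ref{hom}. Axiom BF1 says that the vertex groups of $\Pi$ are trivial. Indeed, a cospan $(f,g)$ is in the component of $(1_A,1_A)$ exactly when it has an arrow $(w,a,b)$ to a cospan carrying a 2-cell $\eps$, and $a$, $b$, $\eps$ can be inverted by whiskering.

For both test categories, P1, P3 and P4 say that $\cA$ is pre 2-filtered and satisfies BF2, by \ref{orbits} iii), \ref{forms} ii) and \ref{pre}. Condition P2 says that $\Pi\simeq1$ in i), and that the vertex groups of $\Pi$ are trivial in ii). The assertions now follow from \ref{main}. The nonempty finite discrete categories are covered as retracts of nondiscrete finite ones, and the empty category by $\Pi\simeq1$.
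\end{proof}

\end{document}
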